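\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\X{\mathcal X}
\def\Ot{\mathcal O}
\def\K{\mathcal K}
\def\B{\mathcal B}
\def\HH{\mathcal H}
\def\dR{\mathrm{dR}}
\def\hot{\mathbin{\widehat\otimes}}
\def\vr{\varrho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\rad}{rad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\title{The Radius of Overconvergence of an Eigenform is Local.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

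Let $f$ be an overconvergent $p$-adic eigenform of weight $\kappa$, put
$k=\kappa'(1)$, and let $\rho_f$ be the associated Galois representation.
When $f$ has finite slope, both objects are well understood at $p$. In integer
weight the form extends as far into the supersingular discs as the canonical
subgroup does (\cite{Katz}, \cite{Buz}), and Kisin~\cite{Kis} showed that
$\rho_f^\vee$ has a crystalline period. Much less is known when $Uf=0$.
Pan~\cite{Pan} and Howe~\cite{Howe} proved Gouv\^ea's conjecture that $\rho_f$
still has Sen weights $0$ and $k-1$, and Pan proved a converse, which produces
such forms in abundance. These theorems concern the germ of $f$ along the
ordinary locus, and they leave the following question open:

\begin{quote}
How far does an eigenform of infinite slope overconverge, and can the answer be
read off from the restriction of its Galois representation to a decomposition
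group at $p$?
\end{quote}

For a classical newform the answer is governed by the level, and hence by the
conductor. For other forms the results we know of are upper bounds that depend
only on the weight. Buzzard and Calegari~\cite{BC} showed that a non-zero form
of integer weight in the kernel of $U$ never reaches Hasse valuation $1/(p+1)$,
and gave a similar bound on a disc of $2$-adic weights; Ye~\cite{Ye} treated
general weights. We know of no earlier lower bound in terms of the local Galois
representation.

We answer the question when $p\geq5$, $k\neq1$, and the restriction $V$ of
$\rho_f^\vee$ to $\Gal(\overline\Q_p/\Q_p)$ is absolutely irreducible. The
representation $V$ has a distinguished de Rham period. This is a power series in
a local parameter on the Fargues--Fontaine curve, and we write $R(V)$ for its
radius of convergence, truncated at $1/p$. Let $\vr(f)$ be the radius of the
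largest disc, in the target of the Hodge--Tate period map, over which $f$
extends when its level at $p$ is allowed to grow. If $f$ is not of classical
type and $k$ is not a Liouville number, we prove (Theorem~\ref{main1}) that
$$\vr(f)=\vr_k\,R(V),$$
where $\vr_k\leq1$ is the radius of convergence of $(1+x)^k$. In integer weight
$\vr_k=1$, so the form and its period have the same radius. In integer weight
one may also measure overconvergence on $X_1(N)$ itself, by the Hasse
invariant. We write this radius as $w(f)$, on a logarithmic scale on which
$1/p^{n-1}(p+1)$ corresponds to $n$. We prove (Theorem~\ref{main2}) that $w(f)$
depends only on $V$, and that if $R(V)=p^{-\alpha}$ then
$$\alpha\leq w(f)\leq2\lfloor\alpha\rfloor,
\qquad\text{with $w(f)=\alpha$ unless $w(f)$ is an integer.}$$

The proof compares both radii with a third one. Howe attaches to $f$ a highest
weight vector in completed cohomology, which is analytic at least as far as $f$
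overconverges. We show that nothing is lost here, because the overconvergent
Eichler--Shimura map of \cite{AIS} and~\cite{CHJ} recovers $(1-k)f$ from this
vector on every disc on which the vector is analytic. The vector lies in a sum
of copies of the representation $\Pi(V)$ of $\GL_2(\Q_p)$. In Colmez's Kirillov
model~\cite{Col} its Taylor coefficients turn out to be, up to explicit
scalars, the polar parts of the period divided by powers of $t$. It then remains
to compute the growth of their norms. Periods with positive radius of
convergence have been studied in their own right by Wiersig~\cite{Wie} and by
Gao and Wang~\cite{GW}.

The method has limits. The factor $1-k$ is why we say nothing in weight one.
The hypotheses on $p$ and $V$ come from the form of local-global compatibility
that we quote. Finally, when $w(f)$ is an integer larger than $\alpha$, we
express it by a conductor defined through $\Pi(V)$, for which we have bounds but
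no closed formula.

\section{Definitions}

Fix a prime $p\geq5$ and an integer $N\geq5$ prime to $p$. We normalise
$|p|=1/p$ and $v(p)=1$. Let $E\subset\C_p$ be a finite extension of $\Q_p$,
which we enlarge when necessary. Put $G=\GL_2(\Q_p)$, write
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for a general
element, and set
$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\bar n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
\sigma_a=\begin{pmatrix}a&0\\0&1\end{pmatrix}.$$
Let $K_n\subset\GL_2(\Z_p)$ be the subgroup where $p^n\mid c$. We write $\rad$
for the radius of convergence of a power series with coefficients in a Banach
space.

Let $\X$ be the compactified perfectoid modular curve over $\C_p$ of tame level
$\Gamma_1(N)$~\cite{Sch}. The Hodge--Tate map sends the universal basis of the
Tate module to sections $e_1,e_2$ of $\omega$, and $z=e_1/e_2$ is the
Hodge--Tate period. As in~\cite{Howe}, the group acts on the left, with
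$ge_1=ae_1+ce_2$ and $ge_2=be_1+de_2$, so that $gz=(az+c)/(bz+d)$. For
$\vr\in p^\Q$ let $\X_{\leq\vr}$ and $\X_{\geq\vr}$ be the loci $|z|\leq\vr$ and
$|z|\geq\vr$. These and their intersections are affinoid perfectoid, they come
from affinoids at finite level, and the functions of finite level are dense in
their coordinate rings. The Hecke operators away from $Np$ commute with $G$ and
with multiplication by $z$.

A \emph{weight} is a continuous character $\kappa:\Z_p^\times\to E^\times$. Put
$k=\kappa'(1)$, and let $\vr_k$ be the minimum of $1$ and the radius of
convergence of $(1+x)^k=\sum\binom kjx^j$. A pair $(\vr,n)$ with $\vr\in p^\Q$
is \emph{admissible} if $p^{-n}<\vr<\vr_k$ and $\kappa(1+x)=(1+x)^k$ for
$x\in p^n\Z_p$. In that case $K_n$ preserves $\X_{\leq\vr}$ and $\X_{\geq\vr}$,
and
$$j_\kappa(g,x)=\kappa(d)(1+bx/d)^k$$
is a factor of automorphy for $K_n$ on $|x|\leq\vr$. We define
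$$M_\kappa(\vr,n)=\{f\in\Ot(\X_{\leq\vr}):\ f^g=f\text{ for all }g\in K_n\},
\qquad\text{where }f^g=j_\kappa(g,z)\cdot gf.$$
The direct limit $M_\kappa^\dagger$ of these spaces is the space of
overconvergent modular forms of weight $\kappa$ (\cite{CHJ}, \cite{BHW},
\cite{Howe}). We say that $f\in M_\kappa^\dagger$ \emph{extends to} $(\vr,n)$ if
it is in the image of $M_\kappa(\vr,n)$, and we put
$$\vr(f)=\sup\{\vr: f\text{ extends to }(\vr,n)\text{ for some }n\}.$$
The germ $f^{n(b)}$ along $z=0$ makes sense for every $b\in\Q_p$, and up to a
non-zero scalar $Uf$ is $\sigma_p\sum_{i=0}^{p-1}f^{n(i/p)}$.

If $\kappa(x)=x^k$ with $k\in\Z$, then multiplication by $e_2^k$ turns $f$ into
a section of $\omega^k$, and we can compare with Katz's definition. Let
$X[r]\subset X_1(N)$ be the locus where the Hasse invariant has valuation at
most $r$. Define a decreasing bijection $w:(0,p/(p+1))\to(0,\infty)$ by
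\begin{equation}\label{w}
w(r)=n-\frac{p^{n-1}(p+1)r-1}{p-1}\qquad\text{for}\qquad
\frac1{p^{n-1}(p+1)}\leq r<\frac1{p^{n-2}(p+1)}.
\end{equation}
We put $w(f)=\inf\{w(r): f\text{ extends to }X[r]\}$. The next lemma is
essentially contained in~\cite{Far}.

\begin{lemma}\label{hasse}
Let $r_0$ be rational, with $w_0=w(r_0)\notin\Z$, and put
$n_0=\lceil w_0\rceil$. A form of weight $x\mapsto x^k$ extends to $X[r_0]$ if
and only if it extends to $(p^{-w_0},n_0)$.
\end{lemma}
\begin{proof}
Let $A$ be a supersingular elliptic curve over $\Ot_{\C_p}$. The degree of a
finite subgroup is the valuation of the map on differentials induced by the
quotient isogeny. If $x\in T_pA$ generates modulo $p$ a subgroup of order $p$
and degree $\delta<(p-1)/p$, then the Oort--Tate classification gives
$v(\HT(x))=p\delta/(p-1)$.

Suppose that the Hasse valuation $r$ of $A$ is in the range~\eqref{w}. Then $A$
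has a canonical subgroup $C$ of order $p^n$ and degree $n-r(p^n-1)/(p-1)$
(\cite{Katz}, \cite{Buz}). Let $(x_1,x_2)$ be a basis of $T_pA$ such that $x_1$
generates $C$ modulo $p^n$. Modulo $p$, the element $x_2$ generates a subgroup
of degree $r/p$. The element $x_1$ is the image, under the dual of $A\to A/C$,
of an element generating modulo $p$ a subgroup of degree $(1-p^{n-1}r)/p$. Hence
$$v(z)=n-\frac{r(p^n-1)}{p-1}+\frac{1-p^{n-1}r}{p-1}-\frac r{p-1}=w(r),$$
and the formula for $gz$ shows that all other bases have $v(z)\leq n-1$. If
$r\geq p/(p+1)$ then all subgroups of order $p$ have the same degree, and
$v(z)=0$. At ordinary points and cusps we have $z\in\mathbb P^1(\Q_p)$, and
$v(z)\geq n_0$ exactly when $x_1$ generates the canonical subgroup modulo
$p^{n_0}$.

So $v(z)\geq w_0$ if and only if $r\leq r_0$ and $x_1$ generates the canonical
subgroup of order $p^{n_0}$. Thus $\X_{\leq p^{-w_0}}/K_{n_0}$ is the image of
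$X[r_0]$ under the canonical section.
\end{proof}

We turn to periods. Put $A^+=W(\Ot_{\C_p}^\flat)$,
$\tilde A=W(\C_p^\flat)$, $B^+=A^+[1/p]$ and $\tilde B=\tilde A[1/p]$. For a
compatible system $\epsilon$ of primitive $p$-power roots of unity, put
$$\pi=[\epsilon]-1,\qquad \xi=\sum_{i=0}^{p-1}[\epsilon]^{i/p},\qquad
t=\log[\epsilon].$$
Then $B_\dR^+$ is the $\xi$-adic completion of $B^+$, and $\xi$ is a unit in
$\tilde A$. Let $V$ be an $E$-linear representation of
$\Gal(\overline\Q_p/\Q_p)$ and let $L$ be a stable lattice. Tensor products with
period rings are over $\Z_p$. Let $\|\cdot\|$ be the $p$-adic norm on
$\tilde B\otimes V$ with unit ball $\tilde A\otimes L$.

\begin{df}
For $x\in B_\dR^+\otimes V$, let $R(x)\in[0,1/p]$ be the supremum of those
$R\leq1/p$ for which one can write $x=\sum_{i\geq0}a_i\xi^i$ with
$a_i\in B^+\otimes V$ and $\|a_i\|R^i$ bounded. If the last non-zero step of the
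Hodge filtration on $D_\dR(V)$ is a line $Ex$ in $B_\dR^+\otimes V$, we put
$R(V)=R(x)$.
\end{df}

\emph{From now on $f\in M_\kappa^\dagger$ is a non-zero eigenform for the Hecke
operators away from $Np$, with eigenvalues in $E$. We assume that $Uf=0$, that
$k\neq1$, and that $V=\rho_f^\vee|_{\Gal(\overline\Q_p/\Q_p)}$ is absolutely
irreducible.} We say that $f$ is \emph{of classical type} if $k\in\Z_{\geq2}$
and $V$ is de Rham.

We give the cyclotomic character $\chi$ Sen weight $1$. Then $V$ has Sen
weights $0$ and $1-k$ by \cite[Theorem~1.0.7]{Pan}. Put $j_0=k-1$ if
$k\in\Z_{\geq2}$, and $j_0=0$ otherwise. For every character $\psi$ of finite
order, the Sen weights force
\begin{equation}\label{fil}
\dim_E\Fil^{j_0}D_\dR(V\otimes\psi)\leq1,\qquad
\Fil^{j_0+1}D_\dR(V\otimes\psi)=0.
\end{equation}

\section{Overconvergent forms in completed cohomology}

In this section we show that the radius and the level of $f$ can be recovered
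from a vector in completed cohomology. Put $H^i=H^i(\X,\Ot)$. By Scholze's
comparison theorem (\cite{Sch}, \cite[\S4.4]{Pan}) this is
$\widetilde H^i\hot_E\C_p$, where $\widetilde H^i$ is completed cohomology with
coefficients in $E$. For $\tau'\leq\tau$ there is an exact sequence of Banach
spaces
\begin{equation}\label{mv}
0\to H^0\to\Ot(\X_{\leq\tau})\oplus\Ot(\X_{\geq\tau'})\to
\Ot(\X_{\leq\tau}\cap\X_{\geq\tau'})\to H^1\to0,
\end{equation}
compatible with refinement of the cover. We write $[\,\cdot\,]$ for the last
map.

Let $A_\vr$ be the ring of functions on the disc $|y|\leq\vr$. If $(\vr,n)$ is
admissible then $K_n$ acts on $A_\vr$ by
\begin{equation}\label{act}
(g\phi)(y)=\det(g)\,\frac{j_\kappa(g,y)}{(by+d)^2}\,
\phi\Bigl(\frac{ay+c}{by+d}\Bigr).
\end{equation}
The same formula makes $n(b)$, for $b\in\Q_p$, act on formal power series. On a
series $\Psi=\sum v_jy^j$ with coefficients in a Banach representation of $G$ we
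always use the diagonal action. We say that $\Psi$ has \emph{level} $n$ if there
is an admissible pair $(\vr,n)$ with $\vr<\rad\Psi$, and $\Psi$ is fixed by
$K_n$. In that case
\begin{equation}\label{orbit}
\bar n(c)v_0=\Psi(-c)\qquad(c\in p^n\Z_p),
\end{equation}
so $\Psi$ is determined by $v_0$. We say that $\Psi$ is \emph{depleted} if
$\sum_{i=0}^{p-1}n(i/p)\Psi=0$.

Following Howe~\cite{Howe}, consider
$$\Psi_f=\Bigl[\frac f{z-y}\Bigr]=\sum_{j\geq0}[fz^{-j-1}]\,y^j\in H^1[[y]].$$
Its coefficients have the same Hecke eigenvalues as $f$.

\begin{lemma}\label{easy}
The series $\Psi_f$ is depleted. If $f$ extends to $(\vr,n)$, then
$\rad\Psi_f\geq\vr$ and $\Psi_f$ has level $n$.
\end{lemma}
\begin{proof}
The bound on the radius follows from~\eqref{mv} with $\tau=\tau'=\vr$. Put
$J(x)=j_\kappa(g,x)/(bx+d)$. The identity
$gz-gy=\det(g)(z-y)/((bz+d)(by+d))$ gives
\begin{equation}\label{kernel}
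g\Bigl(\frac f{z-y}\Bigr)=\frac{f^g}{z-y}
+\frac{f^g}{J(z)}\cdot\frac{J(y)-J(z)}{z-y}.
\end{equation}
This holds for $g\in K_n$, and also for $g=n(b)$ with $b\in\Q_p$ once $\vr$ is
small enough. The last term has no pole on $\X_{\leq\vr}$, so its class
vanishes. Hence $g\Psi_f=\Psi_{f^g}$, and the remaining assertions follow.
\end{proof}

For the converse we need one computation in group cohomology. Let
$N_\kappa(\vr)$ be $\Ot(\X_{\leq\vr})$ with the twisted action
$\phi\mapsto\det(g)j_\kappa(g,z)(bz+d)^{-2}g\phi$ of $K_n$. Setting $y=z$ gives
an equivariant map $\Ot(\X_{\leq\vr})\hot A_\vr\to N_\kappa(\vr)$.

\begin{lemma}\label{faltings}
For $(\vr,n)$ admissible, the following map to continuous cohomology is
bijective:
$$\delta:M_\kappa(\vr,n)\to H^1(K_n,N_\kappa(\vr)),\qquad
F\mapsto\Bigl(g\mapsto\frac{b}{bz+d}\,F\Bigr).$$
\end{lemma}
\begin{proof}
The map is cup product with the cocycle $\partial_z\log(bz+d)$, and it makes
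sense for any open normal subgroup $K$ of $K_n$. By taking invariants under the
finite group $K_n/K$, we see that it is enough to treat one small $K$.

Suppose first that $\kappa(x)=x^2$. Then $\delta$ is the connecting map of the
Hodge--Tate sequence twisted by $\omega$,
$$0\to\Ot\otimes\det\to\omega\otimes\Q_p^2\to\omega^2\to0,$$
as one sees by lifting $Fe_2^2$ to $Fe_2\otimes(0,1)$. Under the
Kodaira--Spencer isomorphism this sequence is, up to sign, the logarithmic
Faltings extension (\cite{Fal}, \cite[Theorem~4.2.2]{Pan}). The connecting map of
that extension identifies the logarithmic differentials on the affinoid
$\X_{\leq\vr}/K$ with the first pro-Kummer-\'etale cohomology of
$\widehat\Ot(1)$~\cite{DLLZ}. Since $\X_{\leq\vr}$ is affinoid perfectoid, the
latter is the group cohomology in question.

In general, choose a section $e$ of $\omega$ on $\X_{\leq\vr}$, of finite level
and so close to $e_2$ that the binomial series $F_0=(e/e_2)^{k-2}$ converges to
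a unit. If $K$ is small enough, multiplication by $F_0$ identifies the map
$\delta$ for the weight $x^2$ with the map $\delta$ for $\kappa$.
\end{proof}

\begin{theorem}\label{converse}
We have $\Psi_f\neq0$. If $(\vr,n)$ is admissible, $\vr<\rad\Psi_f$, and
$\Psi_f$ has level $n$, then $f$ extends to $(\vr,n)$.
\end{theorem}
\begin{proof}
For $\ell\nmid Np$ the group $\GL_2(\Q_\ell)$ acts on connected components
through the determinant. So, with the usual double coset operators,
$\Theta=T_\ell^2-(\ell+1)^2S_\ell$ kills $H^0$. It kills $f$ only if Frobenius
at $\ell$ has trace $1+\ell+\ell^{-1}$ on $\mathrm{ad}^0\rho_f$. If this
happened for all $\ell$, then $\mathrm{ad}^0\rho_f$ would be
$1\oplus\chi\oplus\chi^{-1}$, contrary to Schur's lemma. Fix $\ell$ such that
$\Theta f=\lambda f$ with $\lambda\neq0$.

We now write down the Eichler--Shimura map on cocycles. Let
$\Psi\in(H^1\hot A_\vr)^{K_n}$, and take a $K_n$-stable cover as in~\eqref{mv}
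with $\tau\geq\vr$. The sequence~\eqref{mv} stays exact after applying
$\hot A_\vr$. Lift $\Psi$ to a function $\tilde\Psi$ and write
$$g\tilde\Psi-\tilde\Psi=\beta_g-\beta_g',\qquad
\beta_g\in\Ot(\X_{\leq\tau})\hot A_\vr,\quad
\beta'_g\in\Ot(\X_{\geq\tau'})\hot A_\vr.$$
The pair $(\beta_g,\beta'_g)$ is unique modulo $H^0\hot A_\vr$. Hence
$g\mapsto\Theta\beta_g$ is a well-defined continuous cocycle, and a different
lift changes it by a coboundary. Setting $y=z$, we obtain a class
$$\ES(\Psi)\in H^1(K_n,N_\kappa(\vr)).$$
The construction commutes with shrinking the group, shrinking the disc, and
refining the cover. Any two of our covers refine a third, so the class does not
depend on the cover.

Choose $\vr'<\tau\leq\vr$ and $n'\geq n$ such that $(\vr',n')$ is admissible,
$f\in M_\kappa(\tau,n')$, and $\Theta f=\lambda f$ on $\X_{\leq\tau}$. We
compute the restriction of $\ES(\Psi_f)$ to $(\vr',n')$ using the cover with
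$\tau'=\tau$ and the lift $f/(z-y)$. By~\eqref{kernel} we may take
$\beta_g'=0$, and then
$$\Theta\beta_g\big|_{y=z}=-\lambda\,\frac{J'(z)}{J(z)}\,f
=\lambda(1-k)\,\frac b{bz+d}\,f.$$
By Lemma~\ref{faltings}, applied to both pairs, the element
$\delta^{-1}\ES(\Psi_f)$ of $M_\kappa(\vr,n)$ restricts to $\lambda(1-k)f$. So
$f$ extends to $(\vr,n)$. By Lemma~\ref{easy} some pair satisfies the
hypotheses, and the same formula then shows that $\Psi_f\neq0$.
\end{proof}

The non-vanishing of $\Psi_f$ is due to Howe and Pan. Howe obtains the factor
$1-k$ by restricting a cocycle like the one above to the Igusa tower. What we
need in addition is that the cocycle exists, and determines a modular form, on
all of $\X_{\leq\vr}$.

\section{General facts about $\Pi(V)$.}

Let $\Pi=\Pi(V)$ be the Banach representation of $G$ attached to $V$ by Colmez,
normalised to have central character $\chi^{-1}\det V$. It is unitary,
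topologically irreducible and infinite-dimensional. Put
$\HH=\Gal(\overline\Q_p/\Q_p(\mu_{p^\infty}))$,
$\tilde D=(\tilde B\otimes V)^\HH$ and $\tilde D^+=(B^+\otimes V)^\HH$. We use
the following three theorems.

\begin{itemize}
\item[(F1)] There is a topological isomorphism $\Pi\cong\tilde D/\tilde D^+$.
Under it $n(b)$ acts by $[\epsilon]^b$ for $b\in\Q_p$, and $\sigma_a$, for
$a\in\Z_p^\times$, acts as the Galois element with cyclotomic character $a$
(\cite[Chapter~II]{Col}, \cite[Chapter~III]{CD}; see also \cite[\S4]{Dos}).
\item[(F2)] If $\Pi$ has a non-zero locally algebraic vector, then $V$ is de
Rham (\cite[Chapter~VI]{Col}, \cite[Th\'eor\`eme~1.5]{Dos}).
\item[(F3)] The eigenspace in $\widetilde H^1$ for the Hecke eigenvalues of $f$
is, up to an unramified twist, a finite direct sum of copies of $\Pi$
(\cite[\S6.3]{Pan}, extending~\cite{Em}).
\end{itemize}

Conventions for (F3) differ by duals and Tate twists. Ours is fixed by the
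central character: the centre of $\GL_2(\Z_p)$ acts on $[f/z]$ by $\kappa^{-1}$,
which is $\chi^{-1}\det\rho_f^\vee$ on inertia. An unramified twist does not
change the action of $\GL_2(\Z_p)$ or of the $n(b)$, and we ignore it.

By (F1) we may regard $\Pi$ as a subspace of $(\tilde B/B^+)\otimes V$. The
$\xi$-power torsion of the latter is
$(B^+[1/\xi]/B^+)\otimes V=(B_\dR/B_\dR^+)\otimes V$.

\begin{prop}\label{unique}
Up to a scalar there is exactly one non-zero depleted series
$\Psi_V\in\Pi[[y]]$ which has a level. It has the same radius of convergence and
the same levels as $\Psi_f$.
\end{prop}
\begin{proof}
By~\eqref{orbit} such a series is determined by its constant term $v_0$.
Depletion gives $\xi v_0=0$, and invariance under $\sigma_a$ gives
$\sigma_av_0=a^{-1}v_0$. So $tv_0$ is a Galois invariant of $\C_p\otimes V$.
These invariants have dimension at most one, because $0$ is a simple Sen weight.

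By (F3) the coefficients of $\Psi_f$ lie in $\Pi\hot_E\C_p^m$ for some $m$.
Expand $\Psi_f$ in a Banach basis of $\C_p^m$ over $E$. Each coordinate is
depleted and has a level, by Lemma~\ref{easy}, and some coordinate is non-zero,
by Theorem~\ref{converse}. Hence $\Psi_V$ exists, and $\Psi_f=\Psi_V\otimes x$
for some $x\neq0$.
\end{proof}

The weight $\kappa$ is determined by $\det V$, so the series $\Psi_V$ depends
only on $V$. We write $c(V)$ for its smallest level. Combining the proposition
with Lemma~\ref{easy} and Theorem~\ref{converse}, we obtain:

\begin{cor}\label{local}
We have $\vr(f)=\min\{\vr_k,\rad\Psi_V\}$. If $f$ extends to $(\vr,n)$ then
$n\geq c(V)$. Conversely $f$ extends to every admissible $(\vr,n)$ with
$\vr<\vr(f)$ and $n\geq c(V)$.
\end{cor}

\section{Strategy of the proof.}

Corollary~\ref{local} shows that the radius of $f$ is a local invariant, and we
must now compute it. To do so we change variables so that the unipotent group
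acts by exponentials. Put
$$\gamma_j=\prod_{i=1}^j(j_0+i+1-k).$$
This is $j!$ if $k\in\Z_{\geq2}$ and $(-1)^jj!\binom{k-2}j$ otherwise, so it is
never zero. Define a transform $\B$, from series in $y$ to series in $s$, by
$$\B(y^j)=0\quad(j<j_0),\qquad \B(y^{j_0+j})=s^j/\gamma_j\quad(j\geq0).$$
By~\eqref{act} we have
$$n(-b)y^j=y^j(1-by)^{k-2-j}=\sum_{i\geq0}\binom{j+i+1-k}{i}b^iy^{j+i},$$
and if $j<j_0$ this is a polynomial of degree less than $j_0$. It follows that
for scalar series $\phi$,
\begin{equation}\label{borel}
\B(n(b)\phi)=e^{-bs}\,\B\phi,\qquad
\B(\sigma_a\phi)(s)=a^{1+j_0}(\B\phi)(as).
\end{equation}

Let $\nu(b)$ be the operator $e^{-bs}n(b)$ on $\Pi[[s]]$, where $n(b)$ acts on
the coefficients. For a character $\psi$ of $\Z_p^\times$ of finite order, let
$\K_\psi$ be the space of series $u=\sum u_js^j\in\Pi[[s]]$ such that
$$\nu(b)u=u\quad(b\in\Z_p),\qquad
\sigma_au_j=\psi(a)a^{-j-1-j_0}u_j\quad(a\in\Z_p^\times).$$
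The operator $P=\frac1p\sum_{i=0}^{p-1}\nu(i/p)$ is an idempotent on $\K_\psi$.

\begin{lemma}\label{transform}
Suppose that $f$ is not of classical type. Let $\Psi\in\Pi[[y]]$ be non-zero,
with $\rad\Psi>0$. Suppose that it is fixed by an open subgroup of $G$
containing $n(\Z_p)$, and that $\sigma_a\Psi=\psi(a)\Psi$ for $a\in\Z_p^\times$.
Then $\B\Psi$ is a non-zero element of $\K_\psi$. If $\Psi$ is depleted then
$P\B\Psi=0$.
\end{lemma}
\begin{proof}
Everything but the non-vanishing follows from~\eqref{borel}. If $\B\Psi=0$, then
$k\in\Z_{\geq2}$ and $\Psi$ is a polynomial of degree at most $k-2$. A small
open subgroup acts on such polynomials through an algebraic representation. So
the coefficients of $\Psi$ are locally algebraic, and $V$ is de Rham by (F2).
\end{proof}

Put $s_m=p^{-m-1/(p-1)}$, the radius of convergence of $e^{s/p^m}$. The next
section is devoted to the following result.

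\begin{theorem}\label{growth}
Let $u\in\K_1$ be non-zero, with $Pu=0$. Then $R(V)$ is defined, and
$\rad u=s_0R(V)$.
\end{theorem}

\section{The growth of the period}

We first identify the coefficients of $u$.

\begin{lemma}\label{period}
Let $u\in\K_\psi$ with $Pu=0$. There is a unique $\Omega\in B_\dR^+\otimes V$
such that $u_j=t^{-j-1}\Omega$ in $(B_\dR/B_\dR^+)\otimes V$ for all $j$, and
$t^{j_0}\Omega$ lies in $\Fil^{j_0}D_\dR(V\otimes\psi^{-1})$. The kernel of $P$
on $\K_\psi$ has dimension at most one, and its non-zero elements have
$u_0\neq0$.
\end{lemma}
\begin{proof}
The operators $\xi=\sum n(i/p)$ and $pP$ commute and are congruent modulo $s$.
So $\xi^{j+1}u$ is divisible by $s^{j+1}$, which gives $\xi^{j+1}u_j=0$. The
equation $[\epsilon]u=e^su$ now gives $tu_j=u_{j-1}$. Hence the elements
$t^{j+1}u_j$ of $(B_\dR^+/t^{j+1})\otimes V$ are compatible, and $\Omega$ is
their limit. It is fixed by $\HH$, and
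$\sigma_a\Omega=\psi(a)a^{-j_0}\Omega$. The rest follows from~\eqref{fil}.
\end{proof}

\begin{lemma}\label{kummer}
Let $m\geq1$, and let $h_0,\ldots,h_{p-1}\in\Pi[[s]]$ have radii of convergence
greater than $s_m$. If $\sum_ie^{-is/p^m}h_i=0$, then every $h_i$ is zero.
\end{lemma}
\begin{proof}
By applying continuous linear forms we may assume that $h_i\in E[[s]]$. Let $S$
be the ring of functions on a closed disc, of radius strictly between $s_m$ and
$s_{m-1}$, on which all the $h_i$ converge. Then $e^{-s/p^{m-1}}$ lies in $S$,
but none of its $p$th roots does. As $S$ is integrally closed and $p$ is prime,
$e^{-s/p^m}$ has degree $p$ over the fraction field of $S$.
\end{proof}

Taking $m=1$, we see that a non-zero series killed by $P$ has radius at most
$s_1$. This is the form that the bound of \cite{BC} and~\cite{Ye} takes in
$\Pi$.

Give $\Pi=\tilde D/\tilde D^+$ the quotient norm $\|\cdot\|$, and write
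$\|\cdot\|'$ for the quotient norm on $(\tilde B/B^+)\otimes V$.

\begin{lemma}\label{norms}
For $x\in\Pi$ we have $\|\pi x\|\leq\|x\|'\leq\|x\|$.
\end{lemma}
\begin{proof}
The second inequality is clear. For the first we may assume $\|x\|'\leq1$, and
must show that $\|\pi x\|\leq1$. Represent $x$ by an element $x_1+x_2$ of
$\tilde D$, with $x_1\in\tilde A\otimes L$ and $x_2\in B^+\otimes V$. Then
$h\mapsto(h-1)x_1=-(h-1)x_2$ is a cocycle on $\HH$ with values in
$A^+\otimes L$, continuous for the weak topology. Its product with $\pi$ takes
values in $W(\mathfrak m)\otimes L$, where $\mathfrak m$ is the maximal ideal of
$\Ot_{\C_p}^\flat$. Almost purity gives $H^1(\HH,\mathfrak m\otimes L)=0$, and
hence $H^1(\HH,W(\mathfrak m)\otimes L)=0$ by successive approximation. So there
is $x_3\in A^+\otimes L$ such that $\pi x_1-x_3$ is fixed by $\HH$. This element
of $\tilde D$ has norm at most $1$ and represents $\pi x$.
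\end{proof}

Let $\Lambda\subset B_\dR^+$ be the ring of sums $\sum a_i(\xi/p)^i$ with
$a_i\in A^+$. Every element of $1+(\xi/p)\Lambda$ is a unit of $\Lambda$.

\begin{lemma}\label{unit}
The element $\eta=p(\xi/t)^{p-1}$ is a unit of $\Lambda$.
\end{lemma}
\begin{proof}
Put $\pi_1=[\epsilon]^{1/p}-1$, so that $\pi=\xi\pi_1$. The binomial theorem
gives $\xi=\pi_1^{p-1}+p\mu$ with $\mu\in(A^+)^\times$. Thus
$\pi_1^{p-1}=-p\mu(1-\mu^{-1}\xi/p)\in p\Lambda^\times$. Moreover
$$\frac t\pi=\sum_{i\geq0}\frac{(-p\pi_1)^i}{i+1}\Bigl(\frac\xi p\Bigr)^i
\in\Lambda^\times.$$
Since $t/\xi=\pi_1\cdot t/\pi$, the lemma follows.
\end{proof}

For $x\in B_\dR^+\otimes V$ let $\|x\|_j$ be the quotient norm of the image of
$x$ in $(B^+/\xi^j)\otimes V$. Since $\xi$ is a unit of $\tilde A$, we have
$\|\xi^{-j}x\|'=\|x\|_j$. The coefficients of $u$ involve $t^{-j}$ rather than
$\xi^{-j}$, so we must show that a growing power of $\eta$ does not affect the
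rate of growth.

\begin{lemma}\label{weighted}
Let $0<R\leq1/p$, let $\zeta\in\Lambda^\times$, and let $h\geq1$ be an integer.
For $x\in B_\dR^+\otimes V$ the following are equivalent:
\begin{itemize}
\item[(a)] $x=\sum a_i\xi^i$ with $a_i\in B^+\otimes V$ and $\|a_i\|R^i$
bounded;
\item[(b)] $R^{mh}\|\zeta^mx\|_{mh}$ is bounded as $m\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $|x|_j$ be the infimum of $\max_i\|a_i\|R^i$ over all congruences
$x\equiv\sum_{i<j}a_i\xi^i$ modulo $\xi^j$. It is non-decreasing in $j$. As
$R\leq1/p$, multiplication by an element of $\Lambda$ does not increase it, so
$|\zeta x|_j=|x|_j$. We claim that
\begin{equation}\label{ineq}
R^j\|x\|_j\leq|x|_j,\qquad|x|_{j+h}\leq\max\{|x|_j,\ R^j\|x\|_{j+h}\}.
\end{equation}
The first inequality is immediate. For the second, take a congruence as above,
and an element $x'\in B^+\otimes V$ congruent to $x$ modulo $\xi^{j+h}$. Then
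$x'-\sum_{i<j}a_i\xi^i=a_j\xi^j$ with $a_j\in B^+\otimes V$ and
$\|a_j\|\leq\max\{\|x'\|,\|a_0\|,\ldots,\|a_{j-1}\|\}$. The congruence
$x\equiv\sum_{i\leq j}a_i\xi^i$ modulo $\xi^{j+h}$ gives the claim.

Applying~\eqref{ineq} to $\zeta^mx$, we find
$$R^{mh}\|\zeta^mx\|_{mh}\leq|x|_{mh}\leq
\max\{|x|_{(m-1)h},\ R^{(m-1)h}\|\zeta^mx\|_{mh}\}.$$
So (b) holds if and only if $|x|_j$ is bounded, a condition which involves
neither $\zeta$ nor $h$. We may therefore take $\zeta=1$ and $h=1$. Then (a)
clearly implies (b). Conversely, choose lifts $x_j\in B^+\otimes V$ of $x$
modulo $\xi^j$ with $\|x_j\|R^j$ bounded and $x_0=0$, and put
$a_j=(x_{j+1}-x_j)/\xi^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $\Omega$ be as in Lemma~\ref{period}. By~\eqref{fil}, the element
$t^{j_0}\Omega$ spans the last non-zero step of the filtration on $D_\dR(V)$.
Multiplication by $\xi$ does not change $R(\cdot)$, because
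$\|\xi x\|_{j+1}=\|x\|_j$. Neither does multiplication by $t/\xi$, which is a
unit of $\Lambda[1/p]$. Hence $R(V)=R(\Omega)$.

We have $u_{j-1}=(t/\pi)\pi u_j$, and on $\pi u_j$ the element $t/\pi$ acts as
$\sum_{i\leq j}(-\pi)^i/(i+1)$. So Lemma~\ref{norms} gives
$$\|u_{j-1}\|\leq(j+1)\|u_j\|'\leq(j+1)\|u_j\|.$$
It follows that $\limsup\|u_j\|^{1/j}$ can be computed with the norm
$\|\cdot\|'$, and along any arithmetic progression. For $j=m(p-1)$ we have
$$\|u_{j-1}\|'=\|t^{-j}\Omega\|'=p^m\|\eta^m\Omega\|_j.$$
Therefore
$$\frac{s_0}{\rad u}=\limsup_{m\to\infty}\|\eta^m\Omega\|_{m(p-1)}^{1/m(p-1)}.$$
By Lemmas~\ref{unit} and~\ref{weighted} we obtain
$\min\{(\rad u)/s_0,\,1/p\}=R(\Omega)$. Finally $\rad u\leq s_1=s_0/p$, by
Lemma~\ref{kummer} applied to the equation $Pu=0$.
\end{proof}

\section{An eigenform goes as far as its period.}

We call $k$ \emph{non-Liouville} if $|k-j|^{1/j}\to1$ as $j\to+\infty$. This
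holds if $k\notin\Z_p$, and also if $k$ is algebraic over $\Q$.

\begin{lemma}\label{gamma}
If $k$ is non-Liouville then $|\gamma_j|^{1/j}\to s_0/\vr_k$. Consequently
$\rad\B\Psi=(s_0/\vr_k)\rad\Psi$ for every series $\Psi$.
\end{lemma}
\begin{proof}
We have $|j!|^{1/j}\to s_0$, which settles the case $k\in\Z_{\geq2}$. Otherwise
put $x=k-2$; we must show that $|\binom xj|^{1/j}\to1/\vr_k$. If $x\notin\Z_p$,
then $|x-i|$ is periodic in $i$. So the limit exists, and it is $1/\vr_k$ by the
formula for a radius of convergence. If $x\in\Z_p$ then $\vr_k=1$. Choose $i_0$
in $[0,j)$ minimising $|x-i_0|$. Then $|x-i|\geq|i_0-i|$ for the other $i$ in
this range, so $1\geq|\binom xj|\geq|x-i_0|$, and the hypothesis gives the
limit $1$.
\end{proof}

\begin{theorem}\label{main1}
Let $f$ be an overconvergent eigenform with $Uf=0$ and $k\neq1$, such that $V$
is absolutely irreducible. If $f$ is not of classical type and $k$ is
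non-Liouville, then
$$\vr(f)=\vr_k\,R(V).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{transform}, the series $u=\B\Psi_V$ is a non-zero element of
$\K_1$ killed by $P$. Theorem~\ref{growth} and Lemma~\ref{gamma} give
$\rad\Psi_V=\vr_kR(V)$. This is less than $\vr_k$, so Corollary~\ref{local}
finishes the proof.
\end{proof}

\begin{remark}
In particular $\vr(f)\leq\vr_k/p$ for these forms, with equality exactly when
$R(V)=1/p$. Equality holds if the period is crystalline, since
$A_{\mathrm{cris}}\subset\Lambda$. We have used $p\geq5$ only to quote (F3), so
the theorem holds for $p=2,3$ whenever (F3) does. For $p=2$ the radius $\vr_k/p$
corresponds under~\eqref{w} to the bound $(3+\nu)/12$ of \cite[\S5]{BC}.
\end{remark}

\section{The level is not too large.}

To pass to the radius on $X_1(N)$ we must bound $c(V)$. In this section
$\kappa(x)=x^k$ with $k\in\Z$, and $f$ is not of classical type. Thus $(\vr,n)$
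is admissible whenever $p^{-n}<\vr<1$. Write $R(V)=p^{-\alpha}$ and put
$m=\lfloor\alpha\rfloor+1$. We have $1\leq\alpha<\infty$ by
Theorem~\ref{main1}, so $m\geq2$. The series $u=\B\Psi_V$ has radius
$s_0p^{-\alpha}>s_m$.

The idea is that, if the level were large, a translate of $\Psi_V$ would contain
a highly ramified twist converging as far as $\Psi_V$ does. The next lemma rules
this out.

\begin{lemma}\label{twist}
If $\psi$ has conductor $p^m$, then every non-zero element of $\K_\psi$ has
radius at most $s_m$.
\end{lemma}
\begin{proof}
Consider
$$u_\psi=\sum_{a\in(\Z/p^m)^\times}\psi(a)^{-1}\nu(a/p^m)u.$$
It lies in $\K_\psi$ and is killed by $P$. Its constant term is $u_0$ multiplied
by a Gauss sum, which is a unit in $\C_p\otimes E$. So by Lemma~\ref{period} it
is non-zero and spans the kernel of $P$ on $\K_\psi$. Grouping the terms
according to $a$ modulo $p$, we may write
$u_\psi=\sum_{i=1}^{p-1}e^{-is/p^m}h_i$ with $\rad h_i>s_m$. If we had
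$\rad u_\psi>s_m$, then Lemma~\ref{kummer} with $h_0=-u_\psi$ would give
$u_\psi=0$. Hence $\rad u_\psi\leq s_m$.

Now let $u'\in\K_\psi$ have radius greater than $s_m$. Since $s_1>s_m$, so does
$u'-Pu'$. This series is a multiple of $u_\psi$, so it is zero. Thus $u'$ is
fixed by $\nu(b)$ for $b\in p^{-1}\Z_p$. It follows that $\sigma_pu'(ps)$ lies
in $\K_\psi$, and its radius is again greater than $s_m$. By induction $u'$ is
fixed by $\nu(b)$ for all $b\in\Q_p$.

If $u'\neq0$, its first non-zero coefficient is therefore fixed by $n(\Q_p)$. By
Mautner's lemma, such a vector in a unitary representation is fixed by
$\SL_2(\Q_p)$. This is impossible, as $\Pi$ is irreducible and
infinite-dimensional.
\end{proof}

\begin{prop}\label{level}
We have $c(V)\leq2\lfloor\alpha\rfloor+1$.
\end{prop}
\begin{proof}
Put $n=c(V)$ and suppose that $n\geq2m$. Choose $\vr\in p^\Q$ with
$p^{-m}<\vr<p^{-\alpha}$, so that $\Psi_V$ converges on $|y|\leq\vr$ and $K_m$
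acts on such series. Put $x=p^{n-m}$ and $\Psi'=\bar n(x)\Psi_V$. For
$b\in\Z_p$ we have
$$\bar n(-x)\,n(b)\,\bar n(x)=
\begin{pmatrix}1+bx&b\\-bx^2&1-bx\end{pmatrix}\in K_n,$$
so $\Psi'$ is fixed by $n(\Z_p)$.

We also have $\sigma_a\Psi'=\bar n(x/a)\Psi_V$. So $\sigma_a$ fixes $\Psi'$ when
$a\equiv1$ modulo $p^m$. It does not do so for $a=1+p^{m-1}$, since otherwise
$\Psi_V$ would have level $n-1$. Hence $\Psi'$ has a non-zero component
$\Psi'_\psi$ under $(\Z/p^m)^\times$, for some $\psi$ of conductor exactly
$p^m$. By Lemmas~\ref{transform} and~\ref{gamma}, the series $\B\Psi'_\psi$ is a
non-zero element of $\K_\psi$ of radius at least $s_0\vr>s_m$. This contradicts
Lemma~\ref{twist}.
\end{proof}

We can now determine the radius of $f$ in the sense of Katz.

\begin{theorem}\label{main2}
Let $f$ be an overconvergent eigenform on $X_1(N)$ of integer weight $k\neq1$,
with $Uf=0$. Suppose that $V$ is absolutely irreducible and that $f$ is not of
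classical type, and write $R(V)=p^{-\alpha}$. Then
$$w(f)=\max\{\alpha,\ c(V)-1\}.$$
In particular $w(f)$ depends only on $V$, it satisfies
$\alpha\leq w(f)\leq2\lfloor\alpha\rfloor$, and it equals $\alpha$ unless it is
an integer.
\end{theorem}
\begin{proof}
By Lemma~\ref{hasse}, $w(f)$ is the infimum of the positive $w_0\in\Q\setminus\Z$
such that $f$ extends to $(p^{-w_0},\lceil w_0\rceil)$. By Corollary~\ref{local}
and Theorem~\ref{main1}, the conditions $w_0\geq\alpha$ and
$\lceil w_0\rceil\geq c(V)$ are necessary for this, and the conditions
$w_0>\alpha$ and $\lceil w_0\rceil\geq c(V)$ are sufficient. This gives the
formula. The upper bound follows from Proposition~\ref{level} and the inequality
$\alpha<2\lfloor\alpha\rfloor$.
\end{proof}

\end{document}
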